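\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prg}{}[section]
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\OQ}{\overline{\mathbb Q}}
\newcommand{\OZ}{\overline{\mathbb Z}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sol}{\mathcal S}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\cc}{\mathbf c}
\newcommand{\DL}{\Delta_{\mathcal L}}
\newcommand{\HL}{H_{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}

\title{The optimal threshold in the Absolute Subspace Theorem}
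\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J87, 11J68, 11G50}
\keywords{Diophantine approximation, Subspace Theorem, twisted heights}

\begin{document}

\begin{abstract}
The quantitative Absolute Parametric Subspace Theorem of Evertse and Ferretti in dimension $n$ requires the parameter $Q$ to be at least $n^{1/\delta}$. They left open whether this exponential dependence on $\delta^{-1}$ can be reduced.

We show that for large $n$ it cannot, and that the true threshold for $Q^{\delta}$ is $\sqrt n$, up to an absolute constant. Below it, the solutions need not lie in finitely many proper linear subspaces, even for linear forms with rational coefficients. If hypersurfaces of degree $D\le n$ are allowed as exceptional sets, the threshold becomes $\sqrt{n/D}$, up to a factor $O(\sqrt{\log n})$. The counterexamples lie on canonical curves taken from a Golod--Shafarevich tower over $\Qq$.
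\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\begin{prg}
Let $\OQ\subset\Cc$ be the field of algebraic numbers, $\OZ$ its ring of integers, and $G_{\Qq}:=\Gal(\OQ/\Qq)$. Call a subset of $\OQ^n$ \emph{linearly dense} if no finite union of proper linear subspaces contains it. For $n\ge2$ this means that it has an infinite subset of which any $n$ elements are linearly independent.

Schmidt's Subspace Theorem \cite{Sch72} says that the solution sets of certain Diophantine inequalities are not linearly dense. Its absolute parametric form concerns the inequality
\begin{equation}\label{1.1}
H_{\LL,\cc,Q}(\x)\le \DL^{1/n}Q^{-\delta}\quad\text{in }\x\in\OQ^n .
\end{equation}
Here $H_{\LL,\cc,Q}$ is the twisted height attached to a system of linear forms $\LL$, weights $\cc$ and a parameter $Q\ge1$, and $\DL$ is the determinant of $\LL$ (see Section \ref{s2}). The assertion is that there are a threshold $Q_0$ and finitely many proper subspaces which contain the solutions of \eqref{1.1} for all $Q\ge Q_0$.
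\end{prg}

\begin{prg}
Explicit bounds for the number of subspaces go back to Schmidt \cite{Sch89}. For \eqref{1.1} they were obtained by Evertse and Schlickewei \cite{ES}, with a threshold equal to the maximum of $n^{2/\delta}$ and a term depending on the linear forms but not on $\delta$. Evertse and Ferretti \cite{EF} reduced the number of subspaces considerably, and replaced $n^{2/\delta}$ by $n^{1/\delta}$. After their Theorem 2.1 they note that they have no method to reduce the exponential dependence on $\delta^{-1}$ in the absolute setting. For smaller $Q$, the results in \cite{EF} and \cite{Ev} treat only points over a fixed number field, and the bounds depend on its degree.

The issue is visible in a simple case. For linearly independent linear forms $L_1,\dots,L_n$ in $n$ variables with rational coefficients, put
\[
\PP(L_1,\dots,L_n):=\big\{\x\in\OZ^n:\ |L_i(\sigma\x)|\le1\ \text{ for } i=1,\dots,n,\ \sigma\in G_{\Qq}\big\},
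\]
and let $\Delta:=|\det(L_1,\dots,L_n)|$. If $\Delta>n^{n/2}$, then Hadamard's inequality shows that this set lies in a hyperplane. If merely $\Delta>1$, it still lies in a hypersurface (Proposition \ref{gap} below), which for $n=2$ is a finite union of lines. So one might hope that finitely many hyperplanes suffice for $\Delta>1$, or at least for $\Delta>C^n$ with an absolute constant $C$.
\end{prg}

\begin{prg}
Our central result is that this fails in almost the whole range left by Hadamard's inequality.

\begin{thm}\label{main}
There is an absolute constant $\kappa$ with $0<\kappa\le 1$ such that for every $n\ge1$ there are linear forms $L_1,\dots,L_n\in\Qq[X_1,\dots,X_n]$ with
\[
|\det(L_1,\dots,L_n)|\ge(\kappa\sqrt n\,)^n
\]
for which $\PP(L_1,\dots,L_n)$ is linearly dense.
\end{thm}

The constant $\kappa$ is effectively computable, but very small. In Section \ref{s2} we show that the term $n^{1/\delta}$ in the threshold of \cite{EF} can be replaced by $2(\sqrt n\,)^{1/\delta}$, but for large $n$ not by $(\kappa\sqrt n/3)^{1/\delta}$. We also determine, up to a factor $O(\sqrt{\log n})$ in $Q^\delta$, how far the threshold drops if hypersurfaces of a given degree $D\le n$ take the place of subspaces.

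These are sharpness results, and their scope is narrower than that of \cite{EF}. They do not reduce the number of subspaces. Nor do they settle the other question on small solutions raised there, whether over a fixed number field the number of subspaces is polynomial in the degree. Our solutions have bounded height and unbounded degree. They therefore lie outside the range of Vojta's inequality for points of bounded degree, a proof of which has recently been announced \cite{OAI}. That work is not used here.
\end{prg}

\begin{prg}
We describe the proof of Theorem \ref{main}. Let $X\to\Pp^1$ be a covering over $\Qq$, of degree $k$ and genus $g$. We evaluate a basis of the N\'eron differentials of $X$ at the points above the roots of unity. The resulting vectors are linearly dense in $\OQ^g$, because $X$ is geometrically irreducible. If the branch locus is fixed, then $g$ is comparable to $k$, and a differential of $L^2$-norm about $\sqrt g$ can be bounded on all sheets over the unit circle. Bost's lower bound for the Faltings height controls the covolume of the N\'eron lattice, and this yields a determinant of the size required.

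The difficulty is that the vectors must have bounded denominators, and wild ramification normally makes the denominators grow with $k$. We avoid this by constructing an infinite tower of coverings of $2$-power degree whose branches at infinity are power series with integer coefficients. The tower serves only as a tool, and the techniques behind it are well known. We use patching over the $2$-adic numbers as in Harbater \cite{Ha} and Liu \cite{Liu}, the Galois action on pro-$2$ fundamental groups studied by Anderson and Ihara \cite{AI}, and the counting argument of Golod and Shafarevich \cite{GS}. Towers of curves with a totally split rational point were studied by Frey, Kani and V\"olklein \cite{FKV}. For the use of class field towers to produce lattices of extremal order of magnitude, see Litsyn and Tsfasman \cite{LT}.
\end{prg}

\begin{prg}
Sections \ref{s2} and \ref{s3} contain the statements of our other results. In Sections \ref{s4} and \ref{s5} we prove all of these but Theorem \ref{hermite}, assuming Theorem \ref{main}. Section \ref{s6} collects auxiliary facts. The tower is constructed in Section \ref{s7}, and its differentials are studied in Section \ref{s8}. Theorems \ref{main} and \ref{hermite} are proved in Section \ref{s9}.
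\end{prg}

\section{Results for twisted heights}\label{s2}

\begin{prg}
We follow the notation of \cite{EF}. Let $K\subset\OQ$ be a number field, with set of places $M_K$. For $v\in M_K$ above a place $p$ of $\Qq$, let $\|\cdot\|_v$ be the absolute value at $v$ extending $|\cdot|_p^{[K_v:\Qq_p]/[K:\Qq]}$.

Let $n\ge2$ and $0<\delta\le1$. Let $\LL=(L_i^{(v)})$ consist of $n$ linearly independent linear forms in $K[X_1,\dots,X_n]$ for each $v\in M_K$, with at most $R$ distinct forms altogether. Let $\cc=(c_{iv})$ be reals, all but finitely many equal to $0$, such that
\begin{equation}\label{2.1}
\sum_{i=1}^n c_{iv}=0\quad(v\in M_K),\qquad \sum_{v\in M_K}\max_i c_{iv}\le1 .
\end{equation}
Put
\[
\DL:=\prod_{v}\|\det(L_1^{(v)},\dots,L_n^{(v)})\|_v,\qquad
\HL:=\prod_{v}\max\|\det(L_1,\dots,L_n)\|_v,
\]
where the maximum is over all $n$-tuples of forms occurring in $\LL$. For $Q\ge1$ and $\x\in E^n$, with $E$ a finite extension of $K$, the twisted height is
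\[
H_{\LL,\cc,Q}(\x):=\prod_{w\in M_E}\max_{1\le i\le n}\|L_i^{(w)}(\x)\|_wQ^{-c_{iw}} .
\]
Here $L_i^{(w)}:=L_i^{(v)}$ and $c_{iw}:=c_{iv}[E_w:K_v]/[E:K]$ for $w$ above $v$. This does not depend on $E$, and it is invariant under $\Gal(\OQ/K)$ \cite[Lemma 4.1]{EF}. We write $\Sol(Q)$ for the set of solutions of \eqref{1.1}.

By \cite[Theorem 2.1]{EF}, there are at most
\[
t_0:=10^62^{2n}n^{10}\delta^{-3}\log(3\delta^{-1}R)\log(\delta^{-1}\log3R)
\]
proper subspaces of $\OQ^n$, defined over $K$, such that $\Sol(Q)$ lies in one of them whenever
\begin{equation}\label{2.2}
Q\ge\max\big(\HL^{1/R},\,n^{1/\delta}\big).
\end{equation}
\end{prg}

\begin{prg}
By a \emph{hypersurface of degree $D$} we mean the zero set in $\OQ^n$ of a non-zero homogeneous polynomial of degree $D$. Every proper subspace, and every hypersurface of smaller degree, is contained in such a set.

\begin{thm}\label{lower}
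Let $n\ge2$, $K=\Qq$ and $\cc=\mathbf 0$. There is a system $\LL$, depending only on $n$ and having at most $2n$ distinct forms, with the following property. If $D\ge1$, $0<\delta\le1$ and
\begin{equation}\label{2.3}
1\le Q^{\delta}\le\frac{\kappa}{3}\sqrt{\frac{n}{D\min(D,\log2n)}}\,,
\end{equation}
then $\Sol(Q)$ is not contained in a finite union of hypersurfaces of degree $D$.
\end{thm}

Since $\LL$ does not depend on $\delta$, the term $\HL^{1/R}$ in \eqref{2.2} cannot absorb this range as $\delta\to0$. In the opposite direction, put
\[
\theta_D:=\binom{n+D-1}{D}^{1/(2D)},\qquad\text{so that}\quad \theta_1=\sqrt n,\quad\theta_D\le\sqrt{e(1+n/D)} .
\]
The next theorem is an easy complement to \cite[Theorem 2.1]{EF}.

\begin{thm}\label{upper}
Let $K,n,\delta,\LL,\cc,R$ be as above, and let $D\ge1$. There are at most $t_0+2\delta^{-1}\log(3\delta^{-1}\log n)$ hypersurfaces of degree $D$, defined over $K$, such that $\Sol(Q)$ lies in one of them whenever
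\[
Q\ge\max\big(\HL^{1/R},\,2\theta_D^{1/\delta}\big).
\]
\end{thm}

Thus for subspaces, and for hypersurfaces of any fixed degree, the threshold for $Q^\delta$ has exact order $\sqrt n$. Uniformly for $D\le n$, it lies between constant multiples of $\sqrt{n/(D\log2n)}$ and $\sqrt{n/D}$. The exponential dependence on $\delta^{-1}$ does disappear if the degree is allowed to grow with $n$ and $\delta^{-1}$.

\begin{cor}\label{cor}
If $D\ge2n\delta^{-1}\log(3\delta^{-1})$, then the conclusion of Theorem \ref{upper} holds for all $Q\ge\max(\HL^{1/R},4)$.
\end{cor}
\end{prg}

\section{Applications to Diophantine inequalities and lattices}\label{s3}

\begin{prg}
Denote by $H$ the absolute projective height and by $\|\cdot\|$ the maximum norm on $\Cc^n$. For a linear form $M$ with coefficients $\alpha_1,\dots,\alpha_n$, put $H^*(M):=H(1,\alpha_1,\dots,\alpha_n)$. Given $0<\eps\le1$ and linearly independent rational linear forms $M_1,\dots,M_n$, consider the system
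\begin{equation}\label{3.1}
\max_{\sigma\in G_{\Qq}}\frac{|M_i(\sigma\x)|}{\|\sigma\x\|}\le|\det(M_1,\dots,M_n)|^{1/n}H(\x)^{-1-\eps/n}\quad(i=1,\dots,n)
\end{equation}
in non-zero $\x\in\OQ^n$. By \cite[Theorem 3.1]{EF}, its solutions with
\[
H(\x)\ge\max\Big(\max_iH^*(M_i)^{1/(3n)},\ n^{n/\eps}\Big)
\]
lie in finitely many proper subspaces. The next result shows that a term of the shape $n^{cn/\eps}$ is needed here.

\begin{thm}\label{system}
Let $\kappa\sqrt n>8$, let $\eps>0$ be sufficiently small in terms of $n$, and put $Y:=(\kappa\sqrt n/8)^{n/\eps}$. There are linearly independent rational linear forms $M_1,\dots,M_n$ with $H^*(M_i)\le Y^2$ such that the solutions of \eqref{3.1} with $H(\x)\ge Y$ are linearly dense.
\end{thm}
\end{prg}

\begin{prg}
Let $B$ be a positive definite real symmetric $n\times n$ matrix. For $\y\in E^n$, with $E$ a number field, put
\[
H_B(\y):=\prod_{w\nmid\infty}\max_i\|y_i\|_w\cdot\prod_{\sigma:E\to\Cc}\Big((\sigma\y)^TB\,\overline{\sigma\y}\Big)^{1/(2[E:\Qq])}.
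\]
Minkowski's theorem gives a non-zero $\y\in\Zz^n$ with $H_B(\y)\le\sqrt n\,(\det B)^{1/(2n)}$. Analogues over $\OQ$ are due to Roy and Thunder \cite{RT} and to Zhang \cite{Zh}. Gaudron and R\'emond \cite{GR2} found the best constant when the data may be defined over arbitrary number fields, and it is again of order $\sqrt n$. Our construction attains this order with lattices over $\Zz$.

\begin{thm}\label{hermite}
There is an absolute constant $\kappa'>0$ such that for infinitely many $n$ there is a matrix $B$ as above with
\[
H_B(\y)\ge\kappa'\sqrt n\,(\det B)^{1/(2n)}\quad\text{for all }\y\in\OQ^n\setminus\{\mathbf 0\}.
\]
\end{thm}
\end{prg}

\section{Proofs of Theorems \ref{lower} and \ref{upper}}\label{s4}

We begin with a gap principle. It is the usual determinant argument (compare \cite[Proposition 4.2]{EF}), applied after a Veronese embedding.

\begin{prop}\label{gap}
Let $Q\ge1$ and $D\ge1$. The set of $\x\in\OQ^n$ with $H_{\LL,\cc,Q}(\x)<\DL^{1/n}\theta_D^{-1}$ lies in one hypersurface of degree $D$ defined over $K$.
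\end{prop}

\begin{proof}
Put $N:=\binom{n+D-1}{D}$, and let $\nu(\x)\in\OQ^N$ be the vector of monomials of degree $D$ in $\x$. A linear map of determinant $d$ on $\OQ^n$ induces a map of determinant $d^{DN/n}$ on these monomials.

Take $\x_1,\dots,\x_N$ in the set, with coordinates in a finite extension $E$ of $K$, and put $\xi:=\det(\nu(\x_1),\dots,\nu(\x_N))$. For $w\in M_E$, let $\Delta_w:=\|\det(L_1^{(w)},\dots,L_n^{(w)})\|_w$, and let $H_{jw}$ be the factor at $w$ of $H_{\LL,\cc,Q}(\x_j)$. Express $\xi$ in terms of the monomials in the $L_i^{(w)}(\x_j)$. Since $\sum_ic_{iw}=0$, the powers of $Q$ attached to these $N$ monomials have product $1$. So Hadamard's inequality and the ultrametric inequality give
\[
\|\xi\|_w\le N^{Ns(w)/2}\,\Delta_w^{-DN/n}\prod_{j=1}^NH_{jw}^D,
\]
where $s(w):=[E_w:\Rr]/[E:\Qq]$ for infinite $w$ and $s(w):=0$ for finite $w$. Hence $\prod_w\|\xi\|_w<N^{N/2}\theta_D^{-DN}=1$, and $\xi=0$ by the product formula.

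The vectors $\nu(\x)$, for $\x$ in the set, therefore span a proper subspace of $\OQ^N$. This subspace is stable under $\Gal(\OQ/K)$, so a non-zero linear form over $K$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The values of $Q$ with \eqref{2.2} are covered by the theorem of Evertse and Ferretti. It remains to treat $2\theta_D^{1/\delta}\le Q<n^{1/\delta}$. Define
\[
A_0:=2\theta_D^{1/\delta},\qquad u_j:=\delta\log A_j-\log\theta_D,\qquad A_{j+1}:=e^{u_j}A_j .
\]
Then $u_j=(1+\delta)^j\delta\log2$. If $A_j\le Q<A_{j+1}$ and $\x\in\Sol(Q)$, then by \eqref{2.1},
\[
H_{\LL,\cc,A_j}(\x)\le\frac{Q}{A_j}H_{\LL,\cc,Q}(\x)<e^{u_j}A_j^{-\delta}\DL^{1/n}=\DL^{1/n}\theta_D^{-1}.
\]
So by Proposition \ref{gap}, one hypersurface serves for the whole interval $[A_j,A_{j+1})$. We have $A_j\ge n^{1/\delta}$ once $u_j\ge\log n$. The number of intervals needed is thus at most
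\[
1+\frac{\log(\delta^{-1}\log n/\log2)}{\log(1+\delta)}\le2\delta^{-1}\log(3\delta^{-1}\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
With $y:=D/n$ we have $\binom{n+D-1}{D}\le(e(1+y))^n$. So $\log\theta_D\le(1+\log(1+y))/(2y)$, and the right-hand side decreases with $y$. Put $\lambda:=\log(3\delta^{-1})>1$. At $y=2\lambda/\delta$ the numerator is at most $1+\lambda+\log\lambda\le2\lambda$. Hence $\log\theta_D\le\delta/2$, and $2\theta_D^{1/\delta}<4$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{lower} from Theorem \ref{main}]
Take $L_1,\dots,L_n$ from Theorem \ref{main}, and write $\PP:=\PP(L_1,\dots,L_n)$. Put $L_i^{(\infty)}:=L_i$, and $L_i^{(p)}:=X_i$ for all primes $p$. Then $\DL^{1/n}\ge\kappa\sqrt n$. The twisted height does not depend on $Q$, and we denote it by $H_0$. If $\x\in\OZ^n$ has its coordinates in a number field $E$, then
\begin{equation}\label{4.1}
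H_0(\x)\le\prod_{\sigma:E\to\Cc}\max_i|L_i(\sigma\x)|^{1/[E:\Qq]} .
\end{equation}
Let $F_1,\dots,F_u$ be non-zero forms of degree $D$. In view of \eqref{2.3}, it suffices to find $\x$ with
\begin{equation}\label{4.2}
F_1(\x)\cdots F_u(\x)\ne0,\qquad H_0(\x)\le3\sqrt{D\min(D,\log2n)} .
\end{equation}

Let $\Phi_l$ be the symmetric $D$-linear form belonging to $F_l$. Choose $\y_1,\dots,\y_D\in\PP$ successively, in such a way that none of the forms $\Phi_l(\y_1,\dots,\y_j,\cdot,\dots,\cdot)$ vanishes identically. This is possible because each step excludes only finitely many proper subspaces. Then each polynomial $F_l(Z_1\y_1+\dots+Z_D\y_D)$ is non-zero, since its coefficient of $Z_1\cdots Z_D$ is $D!\,\Phi_l(\y_1,\dots,\y_D)$.

Put $m:=\lceil\log2n\rceil$ and take an integer $\ell>\max(m,2uD)$. Let $\zeta_1,\dots,\zeta_D$ be independent, uniformly distributed $\ell$-th roots of unity, and put $\x:=\sum_j\zeta_j\y_j$. A non-zero polynomial of degree $uD$ vanishes on a proportion at most $uD/\ell$ of a grid with $\ell$ values in each coordinate. So the first condition in \eqref{4.2} holds with probability greater than $\frac12$.

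By \eqref{4.1} we always have $H_0(\x)\le D$. Further, if $|a_j|\le1$ for all $j$, then since $\ell>m$,
\[
\Ee\Big|\sum_j\zeta_ja_j\Big|^{2m}=\sum_{e_1+\dots+e_D=m}\binom{m}{e_1,\dots,e_D}^2\prod_j|a_j|^{2e_j}\le m!\,D^m .
\]
Let $E$ contain the $\ell$-th roots of unity and the coordinates of the $\y_j$. For each embedding $\sigma$ of $E$, the tuple $(\sigma\zeta_j)$ has the same distribution as $(\zeta_j)$. So \eqref{4.1} and the inequality between the arithmetic and geometric means yield
\[
\Ee\,H_0(\x)^{2m}\le\frac1{[E:\Qq]}\sum_\sigma\sum_{i=1}^n\Ee|L_i(\sigma\x)|^{2m}\le n(mD)^m .
\]
Hence with probability at least $\frac12$ we have $H_0(\x)^2\le(2n)^{1/m}mD\le9D\log2n$. Some choice of the $\zeta_j$ therefore satisfies both conditions in \eqref{4.2}.
\end{proof}

\section{Proof of Theorem \ref{system}}\label{s5}

\begin{lemma}\label{product}
Let $\PP_1\subset\OQ^{n_1}$ and $\PP_2\subset\OQ^{n_2}$ be linearly dense, and suppose that $\PP_2$ is stable under multiplication by roots of unity. Then $\PP_1\times\PP_2$ is linearly dense.
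\end{lemma}

\begin{proof}
Let finitely many non-zero linear forms $l_j'(\x)+l_j''(\y)$ be given. Choose $\x\in\PP_1$ and $\y\in\PP_2$ at which none of the non-zero forms among the $l_j'$, $l_j''$ vanishes. For each $j$, at most one $\zeta$ satisfies $l_j'(\x)+\zeta l_j''(\y)=0$. So for a suitable root of unity $\zeta$, none of the given forms vanishes at $(\x,\zeta\y)$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{system} from Theorem \ref{main}]
Apply Theorem \ref{main} in dimension $n-1$. This gives forms $L_2,\dots,L_n$ in $X_2,\dots,X_n$ and a linearly dense set $\PP:=\PP(L_2,\dots,L_n)$. There is $C\ge1$, depending only on $n$, such that $\|\sigma\y\|\le C$ for all $\y\in\PP$ and $\sigma\in G_{\Qq}$.

Let $T:=\lceil2Y\rceil$, and put
\[
M_1:=X_1,\qquad M_i:=L_i(X_2-TX_1,X_3,\dots,X_n)\quad(i=2,\dots,n).
\]
For small $\eps$ we have $3C\le T\le3Y$ and $H^*(M_i)\le Y^2$. Moreover,
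\[
|\det(M_1,\dots,M_n)|^{1/n}\ge(\kappa\sqrt{n-1}\,)^{1-1/n}\ge\tfrac12\kappa\sqrt n .
\]
By Lemma \ref{product} with $\PP_1=\{1\}$, the points $\x=(1,y_2+T,y_3,\dots,y_n)$ with $\y\in\PP$ are linearly dense. For such a point, all $\|\sigma\x\|$ lie in $[2T/3,4T/3]$, and hence so does $H(\x)$. In particular $Y\le H(\x)\le4Y$, which implies $H(\x)^{\eps/n}\le\kappa\sqrt n/4$. Consequently,
\[
\frac{|M_i(\sigma\x)|}{\|\sigma\x\|}\le\frac2{H(\x)}\le\tfrac12\kappa\sqrt n\,H(\x)^{-1-\eps/n},
\]
and $\x$ satisfies \eqref{3.1}.
\end{proof}

\section{Auxiliary results}\label{s6}

We quote the following seven facts. Generators and relations of pro-$2$ groups are meant in the topological sense. We write $\Phi(G)$ for the Frattini subgroup of $G$, and $\Cc_2$ for the completion of an algebraic closure of $\Qq_2$.

\begin{prg}\textbf{Pro-$2$ groups and coverings.}

\smallskip\noindent
(A) \emph{Let $G$ be a pro-$2$ group with minimal number of generators $d\ge1$. If $G$ has a presentation with $d$ generators and at most $d^2/4$ relations, then $G$ is infinite.} See \cite{GS} and \cite[Ch.~I, Appendix 2]{Se}.

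\smallskip\noindent
(B) \emph{The automorphisms of a finitely generated pro-$2$ group $G$ that act trivially on $G/\Phi(G)$ form a pro-$2$ group.} See \cite[Proposition 5.5]{DDMS}.

\smallskip\noindent
(C) \emph{Let $A\subset\Zz$ be finite and non-empty, and let $\Pi$ be the maximal pro-$2$ quotient of $\pi_1(\Pp^1_{\OQ}\setminus A,\infty)$. Then $\Pi$ is generated by $\#A-1$ elements, and it does not change if $\OQ$ is replaced by a larger algebraically closed field. If $p$ is an odd prime modulo which the elements of $A$ are distinct, then the inertia groups at $p$ in $G_{\Qq}$ act trivially on $\Pi$.} The action is the one defined by the rational base point $\infty$. The last assertion is Grothendieck's specialization theorem for the complement of $A$ in $\Pp^1$ over $\Zz_p$, with its section $\infty$. See \cite[Exp.~XIII, \S\S2, 4]{SGA}.

\smallskip\noindent
(D) \emph{A finite rigid analytic covering of $\Pp^1$ over $\Cc_2$ is algebraic, and so are its automorphisms.} This is rigid GAGA, as used in \cite{Liu}.
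\end{prg}

\begin{prg}\textbf{N\'eron models.}
Let $X$ be a smooth projective geometrically irreducible curve over $\Qq$ of genus $g\ge1$, embedded in its Jacobian $J$ by means of a rational point. Let $\mathcal J$ be the N\'eron model of $J$ over $\Zz$. The invariant differentials on $\mathcal J$ pull back to a lattice $\Lambda$ of rank $g$ in $H^0(X,\Omega^1)$. By functoriality, $\Lambda$ is stable under the automorphisms of $X$.

\smallskip\noindent
(E) \emph{Let $\mathcal O\supset\Zz$ be a discrete valuation ring having the prime number $p$ as a uniformizer. Then every point of $J$ over the fraction field of $\mathcal O$ extends to a point of $\mathcal J(\mathcal O)$.} Indeed, $\mathbb F_p$ is perfect, so $\mathcal O$ has ramification index $1$ over $\Zz_{(p)}$ in the sense of \cite{BLR}. N\'eron models commute with such base changes \cite[\S7.2, Theorem 1]{BLR}.

\smallskip
Put $\langle\omega,\eta\rangle:=\frac i2\int_{X(\Cc)}\omega\wedge\overline\eta$ and $\|\omega\|_2^2:=\langle\omega,\omega\rangle$. This Hermitian form is real on $\Lambda\otimes\Rr$.

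\smallskip\noindent
(F) \emph{If $\eta_1,\dots,\eta_g$ is a basis of $\Lambda$, then $\det(\langle\eta_i,\eta_j\rangle)\le(2\pi^2)^g$.} The number $-\frac12\log\det(\langle\eta_i,\eta_j\rangle)$ is the Faltings height of $J$ over $\Qq$, in Faltings' normalization. It is at least the stable height, which by a theorem of Bost is at least $-\frac g2\log(2\pi^2)$. See \cite[Corollaire 8.4]{GR1}.
\end{prg}

\begin{prg}\textbf{Volumes.}

\smallskip\noindent
(G) \emph{If $Z_1,\dots,Z_m$ are jointly Gaussian real random variables with mean $0$, then $\mathrm{Prob}(|Z_j|\le b_j\text{ for all }j)\ge\prod_j\mathrm{Prob}(|Z_j|\le b_j)$.} This is \v Sid\'ak's inequality \cite{Si}. It extends to countable families by passing to the limit.

\smallskip
The use of (G) to bound volumes is standard in convex geometry, as is the next lemma.

\begin{lemma}\label{simplex}
Every compact set $\mathcal K\subset\Rr^g$ of positive volume contains vectors $\mathbf u_1,\dots,\mathbf u_g$ with
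\[
|\det(\mathbf u_1,\dots,\mathbf u_g)|\ge\sqrt{g!}\,(2\pi e)^{-g/2}\vol\mathcal K .
\]
\end{lemma}

\begin{proof}
Let $\mathbf u,\mathbf u_1,\dots,\mathbf u_g$ be independent and uniformly distributed in $\mathcal K$, and put $\Sigma:=\Ee\,\mathbf u\mathbf u^T$. Expanding the determinant gives $\Ee\det(\mathbf u_1,\dots,\mathbf u_g)^2=g!\det\Sigma$. Since $\Ee\,\mathbf u^T\Sigma^{-1}\mathbf u=g$, Jensen's inequality gives
\[
e^{-g/2}\le\Ee\exp\big(-\tfrac12\mathbf u^T\Sigma^{-1}\mathbf u\big)\le\frac{(2\pi)^{g/2}\sqrt{\det\Sigma}}{\vol\mathcal K}.
\]
The lemma follows.
\end{proof}
\end{prg}

\section{Construction of a tower of curves}\label{s7}

Fix once and for all a power of two $r$ such that the number $s$ of primes up to $9r$ satisfies
\begin{equation}\label{7.1}
8s+12\le r .
\end{equation}
This is possible because $s=o(r)$. Put
\[
I:=\{r+1,\dots,2r\},\qquad A:=I\cup(I+8r).
\]
Then $\#A=2r$, and the elements of $A$ are distinct modulo every prime larger than $9r$. Let $z$ be the coordinate on $\Pp^1$, and put $t:=1/z$.

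\begin{prop}\label{tower}
For every power of two $k\ge2^r$ there is a field $F$ with $\Qq(t)\subset F\subset\Qq((t))$ such that:

\noindent
(i) $F$ is Galois of degree $k$ over $\Qq(t)$, and unramified outside the points $z\in A$;

\noindent
(ii) the genus $g$ of $F$ satisfies $k\le g\le rk$;

\noindent
(iii) every element of $F$ that is integral over $\Zz[t]$ lies in $\Zz[[t]]$.
\end{prop}

Let $\mathcal M\subset\OQ((t))$ be the union of the Galois extensions of $\OQ(t)$ of $2$-power degree that are unramified outside $z\in A$. Its Galois group is the group $\Pi$ of (C). The group $G_{\Qq}$ acts on the coefficients of Laurent series and preserves $\mathcal M$. Thus
\[
\Gal(\mathcal M/\Qq(t))=\Pi\rtimes G_{\Qq},
\]
and conjugation gives the action of $G_{\Qq}$ on $\Pi$ mentioned in (C).

Fix an embedding $\OQ\subset\Cc_2$. Call a finite Galois extension of $\OQ(t)$ in $\mathcal M$ \emph{split} if the corresponding covering, restricted to the disc $|t|_2<1$ over $\Cc_2$, is a disjoint union of copies of that disc. Galois subextensions of split extensions are split. Let $W$ be the pro-$2$ group with generators $\tau_i$ and relations $\tau_i^2=1$, for $i\in I$.

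\begin{lemma}\label{patch}
There is a continuous surjection $\varphi:\Pi\to W$ such that every finite Galois extension of $\OQ(t)$ fixed by $\ker\varphi$ is split.
\end{lemma}

\begin{proof}
Let $N\subset\Phi(W)$ be an open normal subgroup of $W$, and put $G:=W/N$. Each $\tau_i$ has order $2$ in $G$. Over $\Cc_2$, cover $\Pp^1$ by the connected affinoids
\[
D_i:=\{|z-i|_2\le1/r\}\quad(i\in I),\qquad U:=\{|z-i|_2\ge1/r\text{ for all }i\in I\}\cup\{\infty\}.
\]
The discs $D_i$ are disjoint, since the elements of $I$ are distinct modulo $r$. The intersection $U\cap D_i$ is the circle $C_i:=\{|z-i|_2=1/r\}$, and $U$ contains the disc $|t|_2<1$.

Let $Y_i\to D_i$ be the double covering $y^2=(z-i)(z-i-8r)$, with $\tau_i$ acting by $y\mapsto-y$. It is smooth and connected, and it is ramified exactly over $i$ and $i+8r$. On $C_i$ we have
\[
y^2=(z-i)^2\Big(1-\frac{8r}{z-i}\Big),\qquad\Big|\frac{8r}{z-i}\Big|_2=\frac18 .
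\]
The binomial series for $\sqrt{1-u}$ converges for $|u|_2<\frac14$, so $Y_i$ is trivial over $C_i$. The induced $G$-covering $G\times^{\langle\tau_i\rangle}Y_i$ of $D_i$ therefore restricts to $G\times C_i$. Glue these coverings to $G\times U$ along the sets $G\times C_i$.

The result is a smooth $G$-covering of $\Pp^1$, unramified outside $A$ and trivial over $U$. For $\gamma\in G$, the sheets $\{\gamma\}\times U$ and $\{\gamma\tau_i\}\times U$ are joined by a copy of $Y_i$. Since the $\tau_i$ generate $G$, the covering is connected. By (D) and (C), it comes from a split extension in $\mathcal M$ with group $G$.

So the set $\mathcal E_N$ of continuous surjections $\Pi\to W/N$ whose kernel has a split fixed field is non-empty. It is finite because $\Pi$ is finitely generated. The sets $\mathcal E_N$ form an inverse system, so their inverse limit is non-empty. Any element of it gives $\varphi$.
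\end{proof}

\begin{lemma}\label{gs}
There is an infinite quotient $\mathcal G$ of $W$, with $\mathcal G/\Phi(\mathcal G)\cong(\Zz/2\Zz)^r$, such that the composite map $\psi:\Pi\to W\to\mathcal G$ satisfies $\psi\circ\sigma=\psi$ for all $\sigma\in G_{\Qq}$.
\end{lemma}

\begin{proof}
The fixed field of $\Phi(\Pi)$ is generated over $\OQ(t)$ by the series $\sqrt{(1-at)(1-a't)}$ with $a,a'\in A$. These have rational coefficients, so $G_{\Qq}$ acts trivially on $\Pi/\Phi(\Pi)$. By (B), the image $\Gamma$ of $G_{\Qq}$ in $\mathrm{Aut}(\Pi)$ is a pro-$2$ group. By (C), it is unramified at all primes larger than $9r$. Hence the fixed field of $\Phi(\Gamma)$ lies in the field generated by $\sqrt{-1}$ and the $\sqrt p$ with $p\le9r$. It follows that $\Gamma$ is generated by $s+1$ elements $\sigma_0,\dots,\sigma_s$.

Let $\gamma_1,\dots,\gamma_{2r-1}$ generate $\Pi$. Define $\mathcal G$ by imposing on $W$ the relations
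\[
\varphi\big(\sigma_j(\gamma_l)\gamma_l^{-1}\big)=1\qquad(0\le j\le s,\ \ 1\le l\le2r-1).
\]
Then $\psi\circ\sigma_j$ and $\psi$ agree on the generators of $\Pi$, so they are equal. The $\sigma\in\Gamma$ with $\psi\circ\sigma=\psi$ form a closed subgroup, which is therefore all of $\Gamma$.

The new relators lie in $\varphi(\Phi(\Pi))=\Phi(W)$. So $\mathcal G/\Phi(\mathcal G)\cong(\Zz/2\Zz)^r$, and the minimal number of generators of $\mathcal G$ is $r$. By \eqref{7.1}, the total number of relations is
\[
r+(s+1)(2r-1)\le r(2s+3)\le r^2/4 .
\]
By (A), the group $\mathcal G$ is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
(i) Since $\mathcal G$ is an infinite pro-$2$ group, it has an open normal subgroup $\mathcal N\subset\Phi(\mathcal G)$ of index $k$. By Lemma \ref{gs}, the map $(\gamma,\sigma)\mapsto\psi(\gamma)$ induces a surjective homomorphism $\Pi\rtimes G_{\Qq}\to\mathcal G/\mathcal N$. Let $F\subset\mathcal M$ be the fixed field of its kernel. Then (i) holds. As $F$ is fixed by $G_{\Qq}$, it lies in $\Qq((t))$. In particular, $\Qq$ is its field of constants.

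(ii) The Galois group of $F\OQ$ over $\OQ(t)$ needs $r$ generators, so by (C) there are at least $r+1$ branch points. There are at most $2r$. Each contributes between $k/2$ and $k$ to the Riemann--Hurwitz formula, whence
\[
\tfrac12(r+1)k-2k\le2g-2\le2rk-2k .
\]
Since $r\ge12$, this implies (ii).

(iii) Let $f\in F$ be integral over $\Zz[t]$. Then $f\in\Qq[[t]]$, and we show that its coefficients are $p$-adic integers for every prime $p$.

First let $p=2$. By Lemma \ref{patch}, the extension $F\OQ$ is split. So $f$ is the Taylor series of an analytic function on the disc $|t|_2<1$. Being integral over $\Zz[t]$, this function is bounded by $1$. Hence so are its coefficients.

Now let $p$ be odd. Let $\mathcal R:=\Zz_p[[t]]$, with fraction field $\mathcal F\subset\Qq_p((t))$. The compositum $F\mathcal F\subset\Qq_p((t))$ is Galois over $\mathcal F$, of $2$-power degree. The elements $1-at$ with $a\in A$ are units of $\mathcal R$, so by (i) this extension is unramified over $\mathcal R[1/p]$.

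Suppose that $F\mathcal F\ne\mathcal F$. Then there is a quadratic subextension $\mathcal F(\sqrt u\,)$. Since $\mathcal R$ is a unique factorization domain, we may take $u\in\mathcal R$ square-free, and then $p$ is its only possible prime factor. Thus $u=u_0u_1$ with $u_0\in\Qq_p^*$ and $u_1\in1+t\mathcal R$. As $p$ is odd, $u_1$ is a square in $\mathcal R$. So $u_0$ is a square in $\Qq_p((t))$, and hence in $\Qq_p$. Then $u$ is a square in $\mathcal F$, a contradiction. We conclude that $f\in\mathcal F$. Since $\mathcal R$ is integrally closed, $f\in\mathcal R$.
\end{proof}

\section{Estimates for differentials}\label{s8}

Let $F$ be a field from Proposition \ref{tower}, and let $X$ be the corresponding smooth projective curve over $\Qq$. It is geometrically irreducible, and the inclusion $F\subset\Qq((t))$ gives a rational point on it. Let $\Lambda$ be the lattice of Section \ref{s6}, with basis $\eta_1,\dots,\eta_g$. Put
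\[
b(t):=\prod_{a\in A}(1-at),\qquad\beta:=\prod_{a\in A}(1+a).
\]
Note that $\beta$ does not depend on $k$. To a regular differential $\omega$ we attach the function $h_\omega:=b(t)\,\omega/dt$. Then
\begin{equation}\label{8.1}
|h_\omega(P)|\le\beta\,|(\omega/dz)(P)|\quad\text{for }P\in X(\Cc)\text{ with }|z(P)|=1 .
\end{equation}
We deal first with the finite places.

\begin{lemma}\label{integral}
For $\omega\in\Lambda$, the function $h_\omega$ is integral over $\Zz[t]$. In particular, $h_\omega(P)\in\OZ$ whenever $z(P)$ is a root of unity.
\end{lemma}

\begin{proof}
At a point of ramification index $e$ above $t=1/a$, the differential $dt$ vanishes to order $e-1$, and $b(t)$ to order $e$. So $h_\omega$ is integral over $\Qq[t]$. By Proposition \ref{tower} (iii), some positive integer multiple of $h_\omega$ lies in $\Zz[[t]]$.

Let $p$ be a prime, and let $\mathcal O$ be the localization of $\Zz[[t]]$ at the prime ideal $(p)$. This is a discrete valuation ring with uniformizer $p$. The valuation of a series in $\Zz[[t]]$ is the least $p$-adic valuation of its coefficients. By Proposition \ref{tower} (iii), the field $F$ lies in the fraction field of $\mathcal O$. So by (E), the generic point of $X\subset J$ gives a point of $\mathcal J(\mathcal O)$. Pulling back along this point, we see that $\omega$ comes from an element of $\Omega^1_{\mathcal O/\Zz}$. The derivation $d/dt$ maps $\mathcal O$ to itself. Hence $\omega/dt\in\mathcal O$, and so $h_\omega\in\mathcal O$. As this holds for all $p$, we get $h_\omega\in\Zz[[t]]$.

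The lattice $\Lambda$ is stable under $\Gal(F/\Qq(t))$. So all conjugates of $h_\omega$ lie in $\Zz[[t]]$, and its characteristic polynomial has coefficients in $\Qq[t]\cap\Zz[[t]]=\Zz[t]$.
\end{proof}

We turn to the infinite place. All elements of $A$ exceed $4$. So the part of $X(\Cc)$ above the disc $|z|<4$ consists of $k$ disjoint copies of this disc. On the $l$-th copy, write $\omega=\sum_{j\ge0}a_{lj}(\omega)z^j\,dz$. Then
\begin{equation}\label{8.2}
\|\omega\|_2^2\ge\sum_{l=1}^k\int_{|z|<4}\Big|\sum_ja_{lj}(\omega)z^j\Big|^2=\pi\sum_{l=1}^k\sum_{j\ge0}\frac{4^{2j+2}}{j+1}|a_{lj}(\omega)|^2,
\end{equation}
the integrals being taken with respect to area. In particular,
\begin{equation}\label{8.3}
|a_{lj}(\omega)|\le3^{-j}\|\omega\|_2 .
\end{equation}

\begin{lemma}\label{basis}
There is a rational $g\times g$ matrix $(m_{ij})$ with $|\det(m_{ij})|\ge(\sqrt g/50)^g$ such that the differentials $\omega_i:=\sum_jm_{ij}\eta_j$ satisfy
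\[
|h_{\omega_i}(P)|\le3\beta\quad\text{for all }P\in X(\Cc)\text{ with }|z(P)|=1 .
\]
\end{lemma}

\begin{proof}
Consider the $g$-dimensional Euclidean space $\Lambda\otimes\Rr$ with norm $\|\cdot\|_2$. Let $\mathcal K$ be the set of its elements $\omega$ with
\[
|\mathrm{Re}\,a_{lj}(\omega)|\le2^{-j},\quad|\mathrm{Im}\,a_{lj}(\omega)|\le2^{-j}\qquad(1\le l\le k,\ \ j\ge0).
\]
This set is closed and convex. It is bounded, since a differential is determined by its Taylor coefficients. For $\omega\in\mathcal K$ and $|z(P)|=1$ we have $|(\omega/dz)(P)|\le2\sqrt2$, and hence $|h_\omega(P)|\le3\beta$ by \eqref{8.1}.

Let $Z$ be a standard normal variable. By \eqref{8.3} and (G), the standard Gaussian measure of $\mathcal K$ is at least
\[
\Big(\prod_{j\ge0}\mathrm{Prob}\big(|Z|\le(3/2)^j\big)\Big)^{2k}=(0.57\ldots)^{2k}\ge4^{-g},
\]
where we used $k\le g$. The Gaussian density is at most $(2\pi)^{-g/2}$, so $\vol\mathcal K\ge(2\pi)^{g/2}4^{-g}$. By Lemma \ref{simplex} and $g!\ge(g/e)^g$, the set $\mathcal K$ contains $g$ vectors whose determinant in an orthonormal basis has absolute value at least $(\sqrt g/(4e))^g$.

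By (F), the covolume of $\Lambda$ is at most $(\pi\sqrt2\,)^g$, and $4e\pi\sqrt2<49$. So in the basis $\eta_1,\dots,\eta_g$ the determinant of these vectors has absolute value at least $(\sqrt g/49)^g$. Finally, $\mathcal K$ is convex with non-empty interior, so the vectors can be approximated by points of $\mathcal K\cap(\Lambda\otimes\Qq)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hermite}}\label{s9}

We keep the notation of Section \ref{s8}.

\begin{proof}[Proof of Theorem \ref{main}]
We first treat the dimension $n=g$. With $(m_{ij})$ from Lemma \ref{basis}, put
\[
L_i:=\frac1{3\beta}\sum_{j=1}^gm_{ij}X_j\quad(i=1,\dots,g),\qquad\kappa_1:=\frac1{150\beta}.
\]
Then $|\det(L_1,\dots,L_g)|\ge(\kappa_1\sqrt g\,)^g$. For $P\in X(\OQ)$ with $z(P)$ a root of unity, let
\[
\x(P):=\big(h_{\eta_1}(P),\dots,h_{\eta_g}(P)\big).
\]
By Lemma \ref{integral}, this vector lies in $\OZ^g$. For $\sigma\in G_{\Qq}$ we have $\sigma\x(P)=\x(\sigma P)$, and $z(\sigma P)$ is again a root of unity. So by Lemma \ref{basis},
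\[
|L_i(\sigma\x(P))|=\frac{|h_{\omega_i}(\sigma P)|}{3\beta}\le1 .
\]
Thus $\x(P)\in\PP(L_1,\dots,L_g)$. A non-zero linear form over $\OQ$ takes at $\x(P)$ the value $h_\omega(P)$, for some non-zero differential $\omega$. Since $X$ is geometrically irreducible, this value is $0$ for only finitely many of the infinitely many points $P$. Hence $\PP(L_1,\dots,L_g)$ is linearly dense.

We now prove the theorem for all $n$ by induction, with
\[
\kappa:=\min\big((r2^r)^{-1/2},\ \kappa_1(2er)^{-1/2}\big).
\]
If $n<r2^r$, then $\kappa\sqrt n\le1$ and we take $L_i:=X_i$. In this case $\PP(L_1,\dots,L_n)$ contains all vectors of roots of unity, and these are linearly dense.

Let $n\ge r2^r$. Choose a power of two $k\ge2^r$ with $rk\le n<2rk$. The genus $g$ given by Proposition \ref{tower} satisfies $n/(2r)\le g\le n$. If $g=n$, we are done. Otherwise, take the forms just constructed in the first $g$ variables, and those given by the induction hypothesis in the other $n-g$ variables. The associated set $\PP$ is a product, and it is linearly dense by Lemma \ref{product}. Since $(1-g/n)^{n-g}\ge e^{-g}$, the determinant has absolute value at least
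\[
(\kappa_1\sqrt g\,)^g(\kappa\sqrt{n-g}\,)^{n-g}\ge(\kappa\sqrt n\,)^n\Big(\frac{\kappa_1}{\kappa\sqrt{2er}}\Big)^g\ge(\kappa\sqrt n\,)^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hermite}]
Take $n=g$ and $B:=(\langle\eta_i,\eta_j\rangle)$. Let $\y\in\OQ^g$ be non-zero, and put $\omega:=\sum_iy_i\eta_i$. Choose a root of unity $\zeta$ such that $h_\omega$ vanishes at none of the $k$ points $P$ above $z=\zeta$, and let $\xi:=\prod_Ph_\omega(P)$. Let $E$ be a number field over which $\y$ and these points are defined.

At a finite place $w$ of $E$, Lemma \ref{integral} gives $\|\xi\|_w\le\max_i\|y_i\|_w^k$. For an embedding $\sigma:E\to\Cc$, we combine the inequality between the means, \eqref{8.1}, the mean value inequality on the discs $|z-\sigma\zeta|<3$, and \eqref{8.2}. This gives
\[
|\sigma\xi|^{2/k}\le\frac1k\sum_P|h_{\sigma\omega}(\sigma P)|^2\le\frac{\beta^2}{k}\|\sigma\omega\|_2^2 .
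\]
The product formula for $\xi$ now yields $H_B(\y)\ge\sqrt k/\beta\ge\sqrt g/(\beta\sqrt r\,)$. By (F) we have $(\det B)^{1/(2g)}\le\pi\sqrt2$. So the theorem holds with $\kappa':=(\pi\beta\sqrt{2r}\,)^{-1}$.
\end{proof}

\end{document}
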